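# A telescoping proof of Stephan's identity for poly-Bernoulli numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bényi and Matsusaka proved Stephan's observation that the antidiagonal sums of the poly-Bernoulli numbers of negative index are special values of Lehmer's polynomials. We give a one-page proof from the definitions. Each poly-Bernoulli number is the difference of two adjacent partial derivatives of one elementary function, so the antidiagonal sum telescopes. The proof uses only a geometric series, the chain rule and the double-angle formula.

## 1. The theorem and its known proofs

Lehmer's polynomials [6] are defined by $p_{-1}=0$, $q_{-1}=1$ and, for $n\ge -1$,

$$
\begin{aligned}
p_{n+1}(x)&=2(nx+1)\,p_n(x)+2x(1-x)\,p_n'(x)+q_n(x),\\
q_{n+1}(x)&=\bigl(2(n+1)x+1\bigr)\,q_n(x)+2x(1-x)\,q_n'(x).
\end{aligned}
\tag{1}
$$

Kaneko's poly-Bernoulli numbers [5] of index $-k\le 0$ are defined by

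$$
\sum_{m\ge0}B_m^{(-k)}\frac{u^m}{m!}
=\frac{\operatorname{Li}_{-k}(1-e^{-u})}{1-e^{-u}}
=\sum_{j\ge1}j^k(1-e^{-u})^{j-1}.
\tag{2}
$$

**Theorem** (Bényi–Matsusaka [2, Theorem 3.6]). *For every $n\ge0$,*

$$
b_n:=\sum_{k=0}^nB_{n-k}^{(-k)}=\Bigl(\frac23\Bigr)^n p_n\Bigl(\frac14\Bigr).
$$

For example, $p_3(x)=20x^2+70x+15$, and the case $n=3$ reads $1+4+4+1=\frac{8}{27}\cdot\frac{135}{4}$.

Stephan observed the identity in 2004 [8], and Kaneko recorded it as a conjecture (see [2, Conjecture 1.1]). I know of two earlier proofs.

**Bényi and Matsusaka (2022)** [2] show that both sides satisfy

$$
3b_{n+1}=2b_n+\sum_{k=0}^n\binom{n+1}{k}b_k+3.
\tag{3}
$$

For the left side, they use an ordinary generating function due to Arakawa and Kaneko [1] to turn (3) into an identity between hypergeometric sums. They prove that identity by applying a five-term contiguous relation twice. For the right side, they find the generating function of the $q_n$ from a partial differential equation. Lehmer's evaluation of the central binomial series then gives the generating function of the $p_n$, and an ordinary differential equation gives (3).

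**Matsusaka (2026)** [7, §4] obtains a second proof as a case of a one-parameter extension. Using Stirling numbers and the beta integral, he writes the exponential generating function of the $b_n$ as a series of integrals, and he re-expands it in powers of $1-e^{-t}$. A factorial summation gives a recurrence for the new coefficients, and hence a differential equation. He solves this equation and compares the solution with the generating function of the $p_n$. That comparison again uses Lehmer's evaluation and the generating function of the $q_n$ from [2].

In related work, Ikeda and Kadono [3] generalize Lehmer's polynomials. Ikeda and Murahara [4] derive the generating function of these polynomials from a pair of partial differential equations. They also interpret $b_n$ probabilistically, quoting the theorem from [2].

**What is new.** The proof below is built on the function $\Phi$ in (5), which makes the sum defining $b_n$ telescope. It needs no auxiliary recurrence, hypergeometric identity, Stirling numbers or Eulerian polynomials. It evaluates no integral, uses no uniqueness theorem for differential equations, and does not need Lehmer's series evaluation.

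Two of its ingredients are old, and both are proved here in full. Formula (4) is Kaneko's [5]. The induction in Step 3 is the differentiation that underlies Lehmer's recursion [6], with a different constant of integration.

## 2. Proof of the theorem

All variables lie near $0$. Put

$$
h(t)=(4e^{-t}-1)^{-1/2},\qquad \theta(t)=\arctan h(t)\in(0,\pi/2),\qquad A(t)=6\theta(t)-\pi .
$$

Then $h(0)=1/\sqrt3$ and $\theta(0)=\pi/6$, so $A(0)=0$.

### Step 1. The sum telescopes

The geometric series

$$
G(u,v):=\sum_{j\ge1}e^{jv}(1-e^{-u})^{j-1}=\frac1{e^{-u}+e^{-v}-1}
\tag{4}
$$

converges uniformly in a complex neighbourhood of the origin, so it can be differentiated termwise. Comparing with (2) gives $B_m^{(-k)}=\partial_u^m\partial_v^kG(0,0)$. Define

$$
\Phi(u,v)=2h(u+v)\,\arctan\bigl((2e^{-v}-1)\,h(u+v)\bigr).
\tag{5}
$$

The operator $\partial_u-\partial_v$ treats $h(u+v)$ as a constant. Hence

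$$
(\partial_u-\partial_v)\Phi
=\frac{4e^{-v}}{h(u+v)^{-2}+(2e^{-v}-1)^2}
=\frac{4e^{-v}}{4e^{-u-v}+4e^{-2v}-4e^{-v}}
=G,
$$

and therefore

$$
b_n=\sum_{k=0}^n\partial_u^{\,n-k}\partial_v^{\,k}(\partial_u-\partial_v)\Phi(0,0)
=\partial_u^{\,n+1}\Phi(0,0)-\partial_v^{\,n+1}\Phi(0,0).
\tag{6}
$$

### Step 2. The two end terms

The right side of (6) involves $\Phi$ only on the two axes. From now on $h,\theta,A$ are evaluated at $t$. Since $4e^{-t}=h^{-2}+1$, the double-angle formula gives

$$
(2e^{-t}-1)h=\frac{1-h^2}{2h}=\tan\Bigl(\frac\pi2-2\theta\Bigr).
$$

As $|\pi/2-2\theta|<\pi/2$, we obtain

$$
\Phi(t,0)=2h\theta,\qquad \Phi(0,t)=h(\pi-4\theta).
\tag{7}
$$

The difference of these two functions is $hA$, so (6) becomes

$$
b_n=\frac{d^{\,n+1}}{dt^{\,n+1}}(hA)\Big|_{t=0}.
\tag{8}
$$

### Step 3. Lehmer's recursion is the chain rule

Put $x=e^t/4$ and $w=\dfrac1{2(1-x)}$, so that $h^2=\dfrac{x}{1-x}$ and $1+h^2=2w$. With a dot denoting $d/dt$,

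$$
\dot h=wh,\qquad \dot w=2xw^2,\qquad \dot x=x=2x(1-x)w,\qquad \dot A=\frac{6\dot h}{1+h^2}=3h.
$$

Write $p_n,q_n$ for $p_n(x),q_n(x)$. The product rule and (1) give

$$
\begin{aligned}
\frac{d}{dt}\bigl(h^2w^np_n\bigr)
&=h^2w^{n+1}\bigl[(2+2nx)p_n+2x(1-x)p_n'\bigr]
=h^2w^{n+1}(p_{n+1}-q_n),\\
\frac{d}{dt}\bigl(hw^{n+1}q_n\bigr)
&=hw^{n+2}\bigl[(1+2(n+1)x)q_n+2x(1-x)q_n'\bigr]
=hw^{n+2}q_{n+1}.
\end{aligned}
\tag{9}
$$

We claim that, for all $n\ge-1$,

$$
\frac{d^{\,n+1}}{dt^{\,n+1}}(hA)=3h^2w^np_n+A\,hw^{n+1}q_n .
\tag{10}
$$

For $n=-1$ both sides equal $hA$. By (9) and $\dot A=3h$, the derivative of the right side is

$$
3h^2w^{n+1}(p_{n+1}-q_n)+3h^2w^{n+1}q_n+A\,hw^{n+2}q_{n+1}.
$$

This is the right side of (10) with $n+1$ in place of $n$, so the claim follows by induction.

At $t=0$ we have $3h^2=1$, $w=2/3$, $x=1/4$ and $A=0$. Thus (8) and (10) give

$$
b_n=\Bigl(\frac23\Bigr)^np_n\Bigl(\frac14\Bigr).\qquad\blacksquare
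$$

## 3. Remarks

These remarks are not needed for the proof.

**How to find $\Phi$.** The sum telescopes as soon as $G$ is written as $(\partial_u-\partial_v)\Phi$, so one looks for a primitive of $G$ along the lines $u+v=t$. On such a line, the substitution $s=e^{-v}$ gives

$$
-G\,dv=\frac{ds}{s^2-s+e^{-t}},
$$

and completing the square gives (5). In this sense (6) is a differential counterpart of the beta integral used in [7]. Having the primitive in closed form removes the re-expansion, the recurrence and the differential equation that follow it there.

**Why the central binomial series appears.** Stephan's original observation concerns $\zeta_{CB}(-n)=\sum_{m\ge1}m^n/\binom{2m}{m}$. Take the classical expansion [6]

$$
\sum_{m\ge1}\frac{(2z)^{2m}}{m\binom{2m}{m}}=\frac{2z\arcsin z}{\sqrt{1-z^2}}\qquad(|z|<1)
$$

and put $z=e^{t/2}/2=\sin\theta$. It becomes

$$
\sum_{m\ge1}\frac{e^{mt}}{m\binom{2m}{m}}=2h\theta=\Phi(t,0).
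$$

So the first end term in (6) is exactly $\zeta_{CB}(-n)$. By (7), the second is $\pi h^{(n+1)}(0)-2\zeta_{CB}(-n)$. The second line of (9) gives $h^{(n+1)}=hw^{n+1}q_n$. Hence (6) says

$$
3\,\zeta_{CB}(-n)=\sum_{k=0}^nB_{n-k}^{(-k)}+\Bigl(\frac23\Bigr)^{n+1}q_n\Bigl(\frac14\Bigr)\frac{\pi}{\sqrt3}.
$$

This is the observation in its original form. It also explains the factor $3$: one end of the telescoping sum contributes the series once, and the other contributes it twice because the angle is doubled.

**The recurrence (3) is a corollary.** By (8), $f=hA$ is the generating function $\sum_{n\ge0}b_nt^{n+1}/(n+1)!$, which was found in [2]. From $\dot f=wf+3h^2$ we get $(4-e^t)\dot f=2f+3e^t$. Differentiating $n+1$ times at $t=0$ gives (3).

## References

1. T. Arakawa and M. Kaneko, *On poly-Bernoulli numbers*, Comment. Math. Univ. St. Paul. **48** (1999), 159–167.
2. B. Bényi and T. Matsusaka, *Remarkable relations between the central binomial series, Eulerian polynomials, and poly-Bernoulli numbers, leading to Stephan's observation*, Kyushu J. Math. **77** (2023), 149–158; arXiv:2207.00205.
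3. K. Ikeda and Y. Kadono, *Hurwitz–Lerch type central binomial series*, Ramanujan J. **69** (2026), Paper No. 61; arXiv:2409.16026.
4. K. Ikeda and H. Murahara, *Moment representations for generalized Lehmer polynomials*, arXiv:2610.36409 (2026).
5. M. Kaneko, *Poly-Bernoulli numbers*, J. Théor. Nombres Bordeaux **9** (1997), 221–228.
6. D. H. Lehmer, *Interesting series involving the central binomial coefficient*, Amer. Math. Monthly **92** (1985), 449–457.
7. T. Matsusaka, *Poly-Bernoulli numbers from shifted log-sine integrals*, arXiv:2603.25392 (2026).
8. *The On-Line Encyclopedia of Integer Sequences*, entry A098830, https://oeis.org/A098830.
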